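\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{A sharp bound for Albanese fibers of surfaces of low slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The Albanese genus $g$ of a minimal complex surface $S$ of general type
whose Albanese image is a curve is the genus of a general fiber of the
Albanese map.
It does not change under deformation.
We write $\chi=\chi(\cO_S)$.

For surfaces with $K_S^2\le 4\chi$, Ling and L\"u
(\cite[Theorems 1.2 and 1.3]{LL1}) proved the sharp bound $g\le 3\chi+1$
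when $\chi\ge2$, and described the extremal surfaces when $\chi\ge5$.
For $\chi=1$ they showed that the largest value of $g$ is $4$, $5$ or $6$.
(They also mention bounds in a preprint of Jiang and Lin, which we have not seen.)
They asked for the exact value, and for the extremal surfaces when $\chi\le4$
(\cite[Questions 1.6 and 1.7]{LL1}).
The following theorem answers both questions.
It gives two new families of surfaces with $p_g=q=1$ and $K_S^2=4$.

\begin{Thm}
Let $S$ be a minimal surface of general type whose Albanese image is a curve.
Assume that $K_S^2\le4\chi$.
Then
\[
g\le\max\{5,\,3\chi+1\},
\]
and this bound is attained for every $\chi\ge1$.
In the case of equality we have $q(S)=1$ and $K_S^2=4\chi$, and the following hold.

(1) If $\chi\ge2$, then the canonical model of $S$ is a flat double cover of a
bielliptic surface $(E_1\times E_2)/(\mathbb Z/3)^2$, branched along a curve with at
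most simple singularities.

(2) The surfaces with $\chi=1$ and $g=5$ fill exactly two irreducible components of
the moduli space, both of dimension $3$.
For a general surface of the first component the general Albanese fiber is an
intersection of three quadrics.
For the second component it is trigonal.
\end{Thm}

The surfaces in (2) are given explicitly in Steps 4 and 6.
The use of the map to $\PP(f_*\omega_S)$ for surfaces with $p_g=q=1$ is due to
Catanese and Ciliberto (\cite{CC}).
The relative quadrics were used to estimate $K_S^2$ by Konno (\cite{K}), and together
with the Harder--Narasimhan filtration by Lu and Zuo (\cite{LZ}).
Step 1 follows \cite{LL1}.

\begin{proof}
By the results of \cite{LL1} quoted above, which include (1) for $\chi\ge5$,
we have only to consider the two cases
\begin{equation}\label{cases}
\chi=1,\ g\ge5;\qquad\qquad 2\le\chi\le4,\ g=3\chi+1.
\end{equation}
Let $f:S\to E$ be the Albanese fibration, and put $V=f_*\omega_{S/E}$ and
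$V_2=f_*\omega_{S/E}^{\otimes 2}$.
Since $V$ is nef, we have $\chi\ge(g-1)(q-1)$.
Hence $E$ is an elliptic curve.
The bundle $V$ has rank $g$ and degree $\chi$, and $V_2$ has rank $3g-3$ and degree
$K_S^2+\chi$.

We use the following standard facts on bundles over $E$ (see \cite{A}).
Semistability is preserved by tensor products, symmetric powers and \'etale pull-backs.
A semistable bundle of degree $d>0$ is ample, with $h^0=d$ and $h^1=0$.
For coprime rank and degree, there is exactly one semistable bundle with a given
determinant, and it is stable.
Thus a stable bundle of rank $g$ and degree $1$ has the form $\pi_*M$, where
$\pi:\tilde E\to E$ is a cyclic isogeny of degree $g$ and $\deg M=1$.
We have
\begin{equation}\label{split}
\pi^*\pi_*M=\bigoplus_{i\in\mathbb Z/g}M_i,
\end{equation}
where the $M_i$ are the translates of $M$ by $\ker\pi$.
For $i\ne j$ the line bundle $M_i\otimes M_j^{-1}$ is non-trivial and $g$-torsion.

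Projective bundles parametrize quotients.
We denote by $D$ the tautological class on $\PP(V)$.
For any variety over $E$, we denote the projection by $f$ and a fiber by $F$,
and we omit $f^*$ from the notation.
For the classical theorems on canonical curves we refer to \cite[Chapter III]{ACGH}.

\step{Step 1. Reduction to the case where $V$ is ample.}

If the general fiber is hyperelliptic and $K_S^2\le 4\chi$, then $g\le2\chi+2$ by
\cite[Theorem 3.1]{LL2} (see \cite[Remark 1.5]{LL1}).
So the general fiber is not hyperelliptic in the cases (\ref{cases}).

Suppose that $V$ is not ample.
Then it has a torsion line bundle as a direct summand (see \cite[\S3.1]{LL1}).
After a cyclic \'etale base change we obtain a surface $S'$ with $q(S')\ge2$.
It has maximal Albanese dimension, because it maps onto an elliptic curve with
connected fibers.
By the Severi inequality (\cite{P}) we have $K_{S'}^2=4\chi(\cO_{S'})$.
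By \cite{BPS}, this equality implies that $q(S')=2$ and that the canonical model of
$S'$ is a flat double cover of its Albanese surface, branched along an ample curve
with at most simple singularities.
The covering group acts freely on the base curve, hence on the Albanese surface.
Therefore the canonical model of $S$ is such a double cover of a bielliptic surface $Y$.

Write $K_S$ as the pull-back of a class $L_0+bF$ on $Y$, where $L_0$ is proportional
to the fiber of the other elliptic fibration.
Then $\chi=b(g-1)$.
By Serrano's description of $\operatorname{Num}(Y)$ (\cite[Theorem 1.4]{S}), we have
$b\ge1/2$, except that $b=1/3$ is possible when
$Y=(E_1\times E_2)/(\mathbb Z/3)^2$.
This excludes the first case of (\ref{cases}), and gives (1) in the second.

From now on we assume that $V$ is ample.

\step{Step 2. An inequality for $K_S^2$.}

Let $\mu_1\ge\dots\ge\mu_g$ be the Harder--Narasimhan slopes of $V$, repeated
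according to the ranks.
We claim that
\begin{equation}\label{ineq}
K_S^2\ge2\chi+(g-2)(\mu_1+2\mu_g).
\end{equation}

Let $F$ be a general fiber of $S$, and let $H\subset H^0(K_F)$ be a subspace of
dimension $i$, where $1\le i\le g-1$.
We first show by Castelnuovo's argument that
\begin{equation}\label{product}
\dim H\cdot H^0(K_F)\ge g+2i-2.
\end{equation}
Let $Z$ be the zero set of a general form $\omega$.
Any $g-1$ points of $Z$ impose independent conditions on $H^0(K_F)$.
No point of $Z$ is a base point of $H$, and the restriction of $H$ to $Z$ is injective.
We can therefore write $Z=Z_1\sqcup Z_2$, where $Z_1$ has $g-2$ points and the
restriction of $H$ to $Z_2$ is injective.
There is a form $\omega'$ which vanishes on $Z_1$ and at no point of $Z_2$.
The subspace $\omega H\oplus\omega'H$ has dimension $2i$ and vanishes on $Z_1$,
while the restriction of $H\cdot H^0(K_F)$ to $Z_1$ has dimension $g-2$.
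This gives (\ref{product}).

Let $\nu_1\ge\dots\ge\nu_{3g-3}$ be the slopes of $V_2$.
Let $V^i\subset V$ be the part of the filtration with slopes $\ge\mu_i$.
Its rank is at least $i$.
If the image of $V^i\otimes V^j\to V_2$ has rank at least $k$, then
$\nu_k\ge\mu_i+\mu_j$.
By (\ref{product}) and Noether's theorem we obtain
\[
\begin{split}
&\nu_j\ge\mu_1+\mu_j\qquad(1\le j\le g),\\
&\nu_{g+2i-3}\ge\nu_{g+2i-2}\ge\mu_i+\mu_g\qquad(2\le i\le g-1),\\
&\nu_{3g-3}\ge2\mu_g.
\end{split}
\]
Their sum is $K_S^2+\chi\ge3\chi+(g-2)(\mu_1+2\mu_g)$, which is (\ref{ineq}).

If $V$ is semistable, then (\ref{ineq}) becomes Konno's inequality
$K_S^2\ge(5-6/g)\chi$, and so $g\le6$.
Suppose that $V$ is not semistable, and let $r$ and $d$ be the rank and the degree
of its last Harder--Narasimhan quotient.
Then $1\le d\le\chi-1$, so we are in the second case of (\ref{cases}).
By the Cauchy--Schwarz inequality,
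\[
\mu_1+2\mu_g\ge\frac{\chi-d}{g-r}+\frac{2d}{r}
\ge\frac{(\sqrt{\chi-d}+\sqrt{2d})^2}{g}
\ge\frac{\chi+1+2\sqrt{2\chi-2}}{3\chi+1}.
\]
For $\chi=2,3,4$ the last term is at least $0.83$, $0.8$, $0.76$ respectively.
But (\ref{ineq}) gives $\mu_1+2\mu_g\le2\chi/(3\chi-1)$, which is $4/5$, $3/4$, $8/11$.
This is a contradiction.

We have proved (1).
It remains to consider the case where $\chi=1$, $V$ is stable, and $g=5$ or $6$.
Here $K_S^2=4$ by (\ref{ineq}).
Let $Q$ be the kernel of $S^2V\to V_2$.
Then
\begin{equation}\label{quadrics}
\operatorname{rank}Q=\frac{(g-2)(g-3)}2,\qquad
\deg Q\ge(g+1)-5=g-4.
\end{equation}

\step{Step 3. The case $g=6$ does not occur.}

Suppose that $g=6$.
Since $S^2V$ is semistable of slope $1/3$, the slope of $Q$ is $1/3$ by
(\ref{quadrics}).
By (\ref{split}) there is an isogeny $\rho:E'\to E$, with kernel $G$, such that
$\rho^*V\cong L^{\oplus6}$ for a line bundle $L$ of degree $|G|/6$.
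Thus $\PP(V)=(E'\times\PP^5)/G$, where $G$ acts diagonally.
Now $\rho^*Q\otimes L^{-2}$ is a subbundle of degree $0$ of a trivial bundle.
Hence it is given by a fixed $G$-invariant space of quadrics on $\PP^5$.
Let $Z$ be their common zero set.
By the Enriques--Babbage theorem, $Z$ is a curve of genus $6$, a smooth rational
scroll or the Veronese surface.
Its topological Euler number is $-10$, $4$ or $3$.

On the other hand, a $G$-orbit of $n$ points in $\PP^5$ gives a curve
$\Gamma\subset\PP(V)$ with $D\cdot\Gamma=n\deg L/|G|=n/6$.
So the cardinality of every orbit is divisible by $6$.
Stratifying $Z$ by the cardinality of the orbits, we see that its Euler number is
divisible by $6$.
This is a contradiction.

\step{Step 4. The case $g=5$: intersections of quadrics.}

Let $g=5$.
All subsheaves of $S^2V$ have slope at most $2/5$.
So $Q$ is stable of rank $3$ and degree $1$ by (\ref{quadrics}).

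Let $X\subset\PP(V)$ be the image of the relative canonical map, which is
birational onto $X$.
Since $D-\frac15F$ is nef and $D\cdot F\cdot X=8$, we have $D^2\cdot X\ge16/5$.
Hence $D^2\cdot X\ge4$.
On a resolution $\sigma:S'\to S$ of the map we write $\sigma^*K_S=D'+B$, where $D'$
is the pull-back of $D$ and $B$ is effective.
Then
\[
4=K_S^2=D^2\cdot X+D'\cdot B+\sigma^*K_S\cdot B.
\]
It follows that $D^2\cdot X=4$ and $D'\cdot B=\sigma^*K_S\cdot B=0$.
Thus $B^2=0$, and $B=0$ by the Hodge index theorem.
So the canonical model of $S$ has a finite birational morphism to $X$, under which
$D$ pulls back to the canonical class.
We deduce the following.

\begin{itemize}
\item[$(*)$] If $X$ is Gorenstein and $K_X\equiv D|_X$, then $X$ is the canonical
model of $S$ and $\omega_X\cong\cO_X(D)$.
\end{itemize}
Indeed the conductor divisor is then effective and numerically trivial.
Hence it is zero, and $X$ is normal.

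Suppose that the general fiber is not trigonal.
Let $Z\subset\PP(V)$ be the zero scheme of the section of $Q^*(2D)$ given by
$Q\subset S^2V$.
By Petri's theorem, $Z$ coincides with $X$ over a dense open subset of $E$.
We have
\[
D^2\cdot c_3(Q^*(2D))=8D^5-4D^4F=4=D^2\cdot X.
\]
The class $c_3$ is the sum of $[X]$ and of the contributions of the other
distinguished varieties of the section.
These lie in fibers, where the bundle is $\cO_{\PP^4}(2)^{\oplus3}$.
So each contribution has positive degree by \cite[Theorem 12.2]{F}, and
there are none.
Since all irreducible components of $Z$ are distinguished, $Z$ is irreducible.
It is then a generically reduced local complete intersection, so $Z=X$.
By adjunction
\[
\omega_X\cong\cO_X(D)\otimes\det V\otimes(\det Q)^{-1}.
\]
By $(*)$, the canonical model of $S$ has the following form.

\begin{itemize}
\item[(I)] $X\subset\PP(V)$ is the zero scheme of a map $Q\to S^2V$, where $V$ and
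$Q$ are stable bundles of degree $1$ and ranks $5$ and $3$ with $\det Q\cong\det V$.
All its fibers are curves, and it has at most rational double points.
\end{itemize}

Conversely, if $X$ is of type (I), then $\omega_X\cong\cO_X(D)$ is ample and $K_X^2=4$.
The fibers are connected of genus $5$, and $f_*\omega_X=V$.
Hence $p_g=h^0(V)=1$ and $q=1+h^1(V)=1$, and $f$ is the Albanese map.

\step{Step 5. Surfaces of type {\rm (I)} exist over every $E$.}

Take $V=\pi_*M$ and $Q$ as in (I).
The subbundle $\bigoplus M_i^2\subset S^2\pi^*V$ descends to a stable subbundle
$W\subset S^2V$ of rank $5$ and degree $2$.
It defines a finite morphism $\phi:\PP(V)\to\PP(W)$, which is given over $\tilde E$ by
\[
(x_0:\dots:x_4)\mapsto(x_0^2:\dots:x_4^2).
\]
Since $\deg(Q^*\otimes W)=1$, there is a non-zero map $Q\to W$.
Its image and the saturation of its image have rank at most $3$ and slope in
$[1/3,2/5]$.
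So both have rank $3$ and degree $1$, and $Q$ is a subbundle of $W$.
The quotient $U=W/Q$ has rank $2$ and degree $1$.
It is stable, because its quotient line bundles have positive degree.
The zero scheme of $Q\to W\subset S^2V$ is
\[
X=\phi^{-1}(\PP(U)).
\]
Its fibers are curves.
We claim that it is smooth.

Let $y_i:M_i^2\to\pi^*U$ be the induced maps.
They generate $\pi^*U$ and are permuted transitively by the Galois group, so none
of them is zero.
They vanish nowhere, because $\pi^*U$ is semistable of slope $5/2$.
Thus they define five sections $B_i=\{y_i=0\}$ of the ruled surface $\PP(\pi^*U)$.
For $i\ne j$ we have $M_i^2\not\cong M_j^2$.
So $y_i\wedge y_j$ is a non-zero section of
\[
\det\pi^*U\otimes M_i^{-2}\otimes M_j^{-2}.
\]
This line bundle has degree $1$, so $B_i$ and $B_j$ meet transversally at one point.
For fixed $i$ and distinct $j$ these line bundles are not isomorphic, so the points
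are distinct.
Therefore $\sum B_i$ has simple normal crossings.
Over the open set where $y_j\ne0$, the surface $X\times_E\tilde E$ is obtained from
$\PP(\pi^*U)$ by taking square roots of the four ratios $y_i/y_j$.
Hence it is smooth, and so is $X$.

\step{Step 6. The case $g=5$: trigonal fibers.}

We first construct a threefold.
Let $R$, $Q$, $V$ be any stable bundles of degree $1$ and ranks $2$, $3$, $5$.
Then $R\otimes Q^*$ is stable of rank $6$ and degree $1$, and
$\dim\Hom(R\otimes Q^*,V)=1$.
The image of a non-zero map has rank at most $5$ and slope in $[1/6,1/5]$.
So we have an exact sequence
\[
0\to N\to R\otimes Q^*\to V\to0,
\]
where $N$ is a line bundle of degree $0$.
The corresponding map $Q\otimes N\to R$ is surjective, because its image has rank at
most $2$ and slope in $[1/3,1/2]$.
Let $\Sigma=\PP(R)\times_E\PP(Q^*)$, and put
\[
T=\Sigma\cap\PP(V)\subset\PP(R\otimes Q^*).
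\]
Every fiber of $T$ is a smooth hyperplane section of $\PP^1\times\PP^2$, that is,
a smooth cubic scroll.
In particular $T$ is smooth and $f_*\cO_T(D)=V$.

Let $\xi$ and $\zeta$ be the tautological classes of $\PP(R)$ and $\PP(Q^*)$.
On $\Sigma$ we have $T\equiv D=\xi+\zeta$ and $-K_\Sigma\equiv2\xi+3\zeta$, with
$\xi^2\zeta^2=1$, $\xi\zeta^3=-1$ and $\xi^3\equiv 0$, $\zeta^4=0$.
Hence on $T$ we have
\begin{equation}\label{scroll}
D-K_T\equiv2\xi+3\zeta,\qquad D^2\cdot(D-K_T)=4,\qquad D^2\cdot F=3.
\end{equation}

Now we return to $S$, and suppose that its general fiber is trigonal.
The quadrics through this curve are the maximal minors of a $2\times3$ matrix of
linear forms, whose rows are their two linear syzygies.
So the kernel $R$ of $Q\otimes V\to S^3V$ has rank $2$.
The bundle $Q\otimes V$ is semistable of rank $15$ and degree $8$.
Its image has rank $13$, and therefore degree at most $13\cdot3/5<8$.
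Thus $1\le\deg R\le16/15$, and the line subbundles of $R$ have degree at most $0$.
So $R$ is stable of degree $1$.

The matrix of linear forms is the induced map $R\otimes Q^*\to V$.
Hence $X\subset T$.
The minors give a map $\det R\otimes(\det Q)^{-1}\otimes Q\to S^2V$, which is
generically a non-zero multiple of the inclusion.
So there is a non-zero map $\det R\to\det Q$, and it is an isomorphism.
On the general scroll the canonical curve has class $D-K_T$.
Hence $X\equiv D-K_T+cF$ for some $c$.
Since $D^2\cdot X=4$, we have $c=0$ by (\ref{scroll}).
By $(*)$, the canonical model of $S$ has the following form.

\begin{itemize}
\item[(II)] $X$ is a member of $|D-K_T|$ which contains no fiber of $T$ and has at
most rational double points, where $T$ is constructed from bundles with
$\det R\cong\det Q$.
\end{itemize}

Conversely, let $T$ be constructed from any $R$, $Q$, $V$, and let $\eta\in\Pic^0(E)$.
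Let $X\in|D+\eta-K_T|$ contain no fiber and have at most rational double points.
Then $\omega_X\cong\cO_X(D+\eta)$ is ample, $K_X^2=4$ and $f_*\omega_X=V\otimes\eta$.
So $p_g=q=1$, and the general Albanese fiber is trigonal of genus $5$.

\step{Step 7. Surfaces of type {\rm (II)} exist over every $E$.}

We shall smooth the union of an abelian surface and a ruled surface in $T$.

The threefold $T$ does not depend on the choice of $R$, $Q$, $V$, up to a
translation of $E$.
Indeed $T$ is unchanged if we twist $R$, $Q^*$, $V$ by $\eta_1$, $\eta_2$,
$\eta_1+\eta_2\in\Pic^0(E)$.
Together with a translation, this changes their determinants by
\[
(2\eta_1+e,\ 3\eta_2-e,\ 5\eta_1+5\eta_2+e),\qquad e\in\Pic^0(E).
\]
The matrix of this map has determinant $1$, so we reach all triples.

Let $A=E\times E$, and let $\Delta_{a,b}$ be a fiber of the map $(x,y)\mapsto ax+by$.
We have $\Delta_{a,b}\cdot\Delta_{c,d}=(ad-bc)^2$.
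We regard $A$ as a variety over $E$ by $f(x,y)=3x+2y$, and put
\[
L_1=\Delta_{2,1}+\Delta_{1,1},\qquad L_2=\Delta_{1,0}-\Delta_{2,1}.
\]
The divisors $L_1$, $L_2$, $L_1+L_2$ have degrees $2$, $3$, $5$ on the fibers and
self-intersections $2$, $-2$, $2$.
So their direct images have ranks $2$, $3$, $5$ and degrees $1$, $-1$, $1$.
They are semistable, because each of the three line bundles becomes an exterior
tensor product on $E'\times F$ after a suitable isogeny $E'\to E$.
We take them as $R$, $Q^*$, $V$, with the multiplication map $R\otimes Q^*\to V$.
Then $A$ is embedded in $T$, with $\xi|_A=L_1$ and $\zeta|_A=L_2$.

On each scroll, $A$ has the same degrees $2$ and $3$ with respect to $\xi$ and $\zeta$
as the anticanonical class.
So $K_T+A$ is a pull-back from $E$.
It is trivial on $A$, and hence $A\sim-K_T$.
By (\ref{scroll}),
\[
(D+A)|_A\equiv2L_1+3L_2\equiv\Delta_{1,0}+\Delta_{0,1}.
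\]
A line bundle in this class has a unique effective divisor, which consists of two
elliptic curves meeting transversally at one point.

For $\eta\in\Pic^0(E)$ we have $h^0(T,D+\eta)=1$ and $h^1(T,D+\eta)=0$.
Let $D_\eta$ be the member of $|D+\eta|$.
The exact sequence
\[
0\to\cO_T(D_\eta)\to\cO_T(D_\eta+A)\to\cO_A(D_\eta+A)\to0
\]
shows that $|D+\eta-K_T|$ is a pencil for every $\eta$.
It contains $X_0=D_\eta+A$, and all its other members cut out the above nodal curve
on $A$.
These members contain no fiber of $T$.
They do not contain $D_\eta$, because $D_\eta|_A$ has a component of class
$\Delta_{1,1}$.

We claim that $D_\eta$ is smooth for general $\eta$.
The threefold $T$ is the projective bundle over $\PP(R)$ of the rank $2$ bundle
$\mathcal G=Q^*(\xi)/N$, and $c_2(\mathcal G)=3-2=1$.
The divisor $D_\eta$ corresponds to a section of $\mathcal G\otimes\eta$.
If its zero scheme is finite, then it is one reduced point, and $D_\eta$ is the
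blow-up of $\PP(R)$ at that point.

Suppose that the section vanishes on a curve $C\in|a\xi+B|$, where $B$ is a divisor of
degree $b$ on $E$.
Then $f_*\cO_T(D-C)\otimes\eta$ has a non-zero section.
The sheaf $f_*\cO_T(D-C)$ is zero for $a\ge3$, and for $a=0,1,2$ it is
\[
V(-B),\qquad Q^*(-B),\qquad N\otimes(\det R)^{-1}(-B).
\]
Since $C$ is effective, we have $b\ge1$, $b\ge0$, $b\ge-1$ respectively.
So this stable bundle has negative degree unless $a=2$ and $b=-1$.
In that case $S^2R(B)$ is semistable of degree $0$ and has a section.
This leaves finitely many classes $B$, and each of them determines $\eta$.
The claim follows.

Fix a general $\eta$ and a member $X_1\ne X_0$ of the pencil.
Consider the total space of the family $X_1+tX_0$ in $(T\setminus A)\times\mathbb A^1$.
It is smooth away from the base points.
At a base point we take analytic coordinates such that $X_0=\{z=0\}$ and
$X_1=\{\gamma(x,y)+zu=0\}$, where $\gamma\ne0$.
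The equation of the total space is $\gamma(x,y)+z(t+u)=0$.
This is a singularity of type $cA$, hence canonical.
So the general member $X$ has at most rational double points outside $A$.
Along $A$ it is smooth, except possibly at the node of $X\cap A$.
An isolated singularity with a nodal hyperplane section is of type $A_n$.
Hence $X$ has at most rational double points, and it is isomorphic to a surface of
type (II) by Step 6.

\step{Step 8. The number of moduli.}

We choose the origin of $E$ so that $\det V\cong\cO_E(0)$.
In type (I) the bundle $Q$ is then determined, and $\dim\Hom(Q,S^2V)=3$.
So the surfaces of type (I) over $E$ are parametrized by an open subset of $\PP^2$.
Those of type (II) are parametrized by an open subset of a $\PP^1$-bundle over
$\Pic^1(E)$, whose fiber over $\det Q$ is the pencil $|D-K_T|$.
Both open subsets are non-empty by Steps 5 and 7.

In both types $V=f_*\omega_X$, and $Q$ is the bundle of quadrics through the fibers.
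Since the automorphisms of $V$ are scalars, the surface determines its parameter
up to the finite group $\operatorname{Aut}(E,0)$.
Letting $E$ vary over a connected modular curve with level structure, we obtain two
irreducible threefolds which map to the moduli space with finite fibers.
Their images are disjoint.
By Steps 4 and 6 the union of the images is the locus where $g=5$, which is open and
closed.
Hence their closures are its two irreducible components.
This proves (2).
\end{proof}

\begin{Rem}
The general fiber of the surface in Step 5 has five bielliptic involutions
$x_i\mapsto-x_i$.
The monodromy permutes them cyclically, so none of them is defined on the surface.
This is why the bound $g\le3\chi+1$ of \cite{LL1} for double covers of elliptic
fibrations does not apply to it.
We do not treat the range $K_S^2>4\chi$, which is the subject of
\cite[Question 1.8]{LL1}.
\end{Rem}

\end{document}
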